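\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cF}{{\mathcal F}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{note}{Note}

\begin{document}

\title{Coefficients of Niho Bent Functions and the Classification of Niho Bent Binomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Budaghyan, Kholosha, Carlet and Helleseth proved that a Niho bent function in
$2m$ variables consists of the power terms of a Leander-Kholosha function,
taken with certain coefficients. We study which coefficients can occur. If
the algebraic degree is at most $m/4+1$, we show that they are forced, so
that the function is a Leander-Kholosha function. In every degree, the
coefficients satisfy a system of relations, which we use to classify all bent
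functions with at most two Niho exponents, for all $m$. Only the quadratic
function and the three known families of binomials exist. In particular, this
proves a conjecture made in 2006 by Dobbertin, Leander, Canteaut, Carlet,
Felke and Gaborit.
\end{abstract}

\begin{IEEEkeywords}
Bent function, Boolean function, hyperoval, Niho exponent, o-polynomial.
\end{IEEEkeywords}

\section{Introduction}

Bent functions \cite{Ro} are the Boolean functions in $n=2m$ variables whose
Walsh transform has constant absolute value. No general classification is
known, and one therefore studies bent functions of a prescribed algebraic
shape. Niho bent functions are those that are linear on each one-dimensional
$\F_{2^m}$-subspace of $\F_{2^n}$.

Dobbertin \emph{et al.} \cite{Do} introduced these functions and found three
families of binomials. One family was enlarged in \cite{HKM}, and another was
extended to functions with many terms by Leander and Kholosha \cite{LK}. It is
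conjectured in \cite[Section~3]{Do} that one of the two exponents in a Niho
bent binomial is always equivalent to $2^m+1$. Carlet and Mesnager \cite{CM}
identified Niho bent functions with Dillon's class $H$ and with
o-polynomials.

Budaghyan, Kholosha, Carlet and Helleseth \cite[Theorem~1]{BKCH} proved that,
up to extended-affine equivalence, every Niho bent function is built from the
power terms of a Leander-Kholosha function. Their theorem does not say which
coefficients give bent functions. It is suggested there that the conjecture
of \cite{Do} follows, with the reservation that a coefficient must be shown
to be nonzero. That coefficient can vanish (see Note~\ref{no:zero}). Later,
Abdukhalikov \cite{Ab} expressed the coefficients as power sums over the
associated oval, and Abdukhalikov and Ho \cite{AH} gave a criterion for
bentness analogous to Glynn's criterion for o-polynomials \cite{Gl89}.
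Caullery and Schmidt \cite{CS} classified the o-polynomials of degree below
$2^{m/4-1}$. This does not cover bent functions of low algebraic degree, whose
o-polynomials have large degree.

In this paper, we strengthen the theorem of \cite{BKCH} by restricting the
coefficients. Section~\ref{sec:pre} contains the background. In
Section~\ref{sec:gen}, we derive relations among the coefficients of any Niho
bent function (Theorem~\ref{th:form}). We also prove that in algebraic degree
at most $m/4+1$, a scaling of the variable makes all the coefficients equal
to one (Theorem~\ref{th:low}). The conjecture of \cite{Do} is proved in
Section~\ref{sec:without}. In Section~\ref{sec:with}, we determine the second
exponent and the coefficients, which completes the classification of Niho
bent binomials (Theorem~\ref{th:bin}).

\section{Notation and Preliminaries}
\label{sec:pre}

Let $m\geq3$, $n=2m$, $q=2^m$, $N=q+1$ and $\bar a=a^q$. The absolute trace of
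$\F_{2^k}$ is $\Tr_k$, and $\nu$ is the $2$-adic valuation. The
\emph{exponents} of a Laurent polynomial are those with a nonzero coefficient.

\subsection{Niho Functions in Polar Coordinates}

A \emph{Niho function} is a sum of terms $\Tr_n(at^{(q-1)s+1})$, where $s$ is
read modulo $N$. Let $S=\{u\in\F_{q^2}:u^N=1\}$. Every $t\neq0$ is uniquely
$\lambda u$ with $\lambda\in\F_q^*$ and $u\in S$, and then
$t^{(q-1)s+1}=\lambda u^{1-2s}$. Hence, as in \cite{Ab}, a Niho function has a
unique expression
\begin{equation}
\label{eq:g}
f(\lambda u)=\Tr_m(\lambda g(u)),\qquad
g(u)=\sum_{k\ \mathrm{even},\ |k|\leq q}g_ku^k,\qquad g_{-k}=\bar g_k .
\end{equation}
The terms with $k=\pm q$ give the linear part of $f$, which does not affect
bentness. We always remove them. The constant $g_0$ gives the \emph{quadratic
term} $\Tr_m(g_0^2t^{q+1})$.

\subsection{Known Niho Bent Functions}
\label{ssec:known}

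The function $\Tr_m(a_0t^{q+1})$ is bent for $a_0\in\F_q^*$. By
\cite{Do,HKM}, so is
\begin{equation}
\label{eq:bin}
\Tr_m(a_0t^{q+1})+\Tr_n\big(a_1t^{(q-1)s+1}\big)
\end{equation}
when $a_0=a_1^{q+1}\neq0$ and either $s=3$, or $s=1/4$ with $m$ odd, or $s=1/6$
with $m$ even.

For $1\leq r<m$ put $\rho=2^{r-1}$ and $d_i=(q-1)(2^{m-r}i+1)+1$. The form
obtained in \cite{BKCH} is
\begin{equation}
\label{eq:LK}
\Tr_m\big(A_\rho^2t^{q+1}\big)+\Tr_n\bigg(\sum_{i=1}^{\rho-1}A_it^{d_i}\bigg),
\qquad A_\rho\in\F_q,\quad A_i\in\F_{q^2}.
\end{equation}
If $\gcd(r,m)=1$ and all the coefficients are one, this is the
\emph{Leander-Kholosha} bent function \cite{LK}.

In bivariate form, the function equal to $\Tr_m(xF(y/x))$ for $x\neq0$ and to
zero for $x=0$ is bent if and only if $F$ is an \emph{o-polynomial} \cite{CM}.
This means that $F$ permutes $\F_q$ and its graph has no three collinear
points.

\subsection{A Necessary Condition for Bentness}

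For $0\leq b<2^w$, let $\Delta_w(b)$ be the set of all sums $\sum\pm2^i$, where
$i$ runs over the positions $0\leq i<w$ at which the binary digit of $b$ is
zero. Thus $\Delta_w(2^w-1)=\{0\}$, and $b+|\delta|\leq2^w-1$ for
$\delta\in\Delta_w(b)$. The next lemma restates part of the criterion in
\cite[Section~5]{AH}. We include the short proof.

\begin{lemma}
\label{le:AH}
Let $f$ in (\ref{eq:g}) be bent, $1\leq w<m$, $0\leq b<2^w$ and
$\delta\in\Delta_w(b)$. If $|x|\leq q$ and
$x\equiv2^w+\delta\pmod{2^{w+1}}$, then $u^x$ has coefficient zero in $g^b$
modulo $u^N-1$.
\end{lemma}

\begin{IEEEproof}
The Walsh transform of $f$ at $a$ equals $q(Z-1)$, where $Z$ is the number of
zeros of $g(u)+au+a^qu^{-1}$ in $S$. So $Z\in\{0,2\}$ and
\[
1=\sum_{u\in S}\big(g(u)+au+a^qu^{-1}\big)^{q-1}
=\sum_{b,p,p'}a^{p+qp'}\sum_{u\in S}g(u)^bu^{p-p'}
\]
for all $a\in\F_{q^2}$. Here the one-digits of $b,p,p'$ partition those of
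$q-1$. The numbers $p+qp'$ are distinct and less than $q^2$, so $u^{p'-p}$ has
coefficient zero in $g^b$ whenever $b\neq q-1$. Finally, $x=\delta+2^wx'$ with
$x'$ odd and $|x'|<2^{m-w}$. Hence $2^wx'=\sum_{w\leq i<m}\pm2^i$, and $x$ has
the form $p'-p$.
\end{IEEEproof}

\section{General Form of a Niho Bent Function}
\label{sec:gen}

The shape (\ref{eq:LK}) in the next theorem is due to \cite{BKCH}. We add the
exact value of $r$ and a system of relations. These relations involve no
reduction modulo $u^N-1$, so they can be studied over the algebraic closure of
$\F_2$.

\begin{theorem}
\label{th:form}
Let $f$ be a Niho bent function of algebraic degree $r+1$. Then $f$ is
uniquely the sum of a linear function and a function (\ref{eq:LK}). Put
$v=m-r+1$ and
\[
G(y)=A_\rho+\sum_{i=1}^{\rho-1}\big(A_iy^{\rho-i}+\bar A_iy^{i-\rho}\big).
\]
Then $v\geq2$, $g(u)=G(u^{2^v})$, and $G$ has an odd exponent if $r>1$. For all
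$0\leq b<2^v$ and $\delta\in\Delta_v(b)$, the Laurent polynomial
$y^{\rho\delta}G^b$ has no odd exponent in $(-\rho,\rho)$.
\end{theorem}

\begin{IEEEproof}
Let $2^v$ be the largest power of two dividing $q$ and all the exponents of
$g$. Lemma~\ref{le:AH} with $w=b=1$ gives $v\geq2$. Define $r=m-v+1$, so that
$2^v\rho=q$. Since $d_i\equiv2^v(\rho-i)\pmod N$, expression (\ref{eq:g})
becomes (\ref{eq:LK}) with $g(u)=G(u^{2^v})$. If $r>1$, then $A_i\neq0$ for some
odd $i$. The $d_i$ lie in different cyclotomic cosets of size $n$ (cf.\
\cite[Proposition~1]{BKCH}), and
\begin{equation}
\label{eq:di}
2^rd_i\equiv i+q(2^r-i)\pmod{q^2-1}.
\end{equation}
So $d_i$ has binary weight $r+1-\nu(i)$, and $f$ has algebraic degree $r+1$.

Let $x$ be odd with $|x|<\rho$. Then $\rho>1$ and $v<m$. The substitution
$y=u^{2^v}$ turns $y^{\rho\delta}G^b$ into $u^{-\delta}g^b$, in which $u^{2^vx}$
has coefficient zero by Lemma~\ref{le:AH}. All the exponents of
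$y^{\rho\delta}G^b$ have absolute value at most $(b+|\delta|)\rho\leq q-\rho$.
So none of them other than $x$ is congruent to $x$ modulo $N$, and $y^x$ has
coefficient zero.
\end{IEEEproof}

\begin{note}
\label{no:zero}
The coefficient $A_\rho$ can vanish. For odd $m>3$, the bent function
attached to the o-polynomial $z^6$ in \cite[Section~V-A]{BKCH} has
$A_\rho=a^4+a^2+1$, where $a$ is any element with $a+\bar a=1$. One may take
$a\in\F_4\setminus\F_2$.
\end{note}

We next show that the coefficients are forced when $r$ is small. We use the
following facts on exceptional polynomials over $\F_q$, all found in
\cite{Zi13}. Zieve \cite{Zi15} applied this theory to o-monomials of low
degree.
\begin{itemize}
\item A permutation polynomial of degree at most $q^{1/4}$ is exceptional.
\item The composition factors over $\F_q$ of an exceptional polynomial are
exceptional.
\item An indecomposable exceptional polynomial of odd degree $p>1$ is, up to
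composition with linear polynomials, either $w^p$ or a Dickson polynomial
$D_p(w,\alpha)$ with $\alpha\neq0$ and $p$ a prime not dividing $q^2-1$.
\end{itemize}

\begin{theorem}
\label{th:low}
Let $f$ be a Niho bent function of algebraic degree $r+1$ with $4r\leq m$. Then
$\gcd(r,m)=1$ and, for some $\gamma\in\F_{q^2}^*$, the function $f(\gamma t)$ is
the Leander-Kholosha function plus a linear term.
\end{theorem}

\begin{IEEEproof}
The case $r=1$ is clear, so let $R=2^r\geq4$. We work modulo linear
functions. By (\ref{eq:di}),
\[
f=\Tr_m(H),\qquad H=\sum_{0<i<R}A_i^R\,t^i\,\bar t^{\,R-i},\qquad A_{R-i}=\bar A_i .
\]
In coordinates $(x,y)$ over $\F_q$, $H$ is a binary form over $\F_q$, and it is
not a square. Multiples of $x^R$ and $y^R$ contribute linear functions. Let
$h(z)$ be $H(1,z)$ without its term of degree $R$. Then $h'\neq0$ and the map
$h^{1/R}$ is an o-polynomial. Therefore, for each $a\in\F_q$, the polynomial
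\[
P(w)=w^R\big(h(a+1/w)+h(a)\big)
\]
permutes $\F_q$. It has degree $R-1$ if $h'(a)\neq0$.

We have $P'(w)=w^{R-2}h'(a+1/w)$, and $h'$ is a square. So $P$ has at most $R/2$
critical points in the algebraic closure: the points $1/(z+a)$ with $h'(z)=0$,
and possibly $0$. Its values there are $(h(z)+h(a))/(z+a)^R$ and $0$. As
rational functions of $a$, these have different sets of poles, so any two
agree for fewer than $2R$ values of $a$. Since $R+R^3/4<q$, we can choose $a$
such that $\deg P=R-1$ and distinct critical points have distinct values.

As $R^4\leq q$, the polynomial $P$ is exceptional. Write $P=\phi\circ\psi$ over
$\F_q$ with $\phi$ indecomposable of degree $p>1$. Every preimage under $\psi$
of a critical point of $\phi$ is a critical point of $P$. In the Dickson case,
$p\geq5$ and $D_p$ has $(p-1)/2\geq2$ double roots, contrary to the choice of
$a$. So $\phi$ is equivalent to $w^p$, and its critical point has a single
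preimage under $\psi$. Hence $P=\lambda(w+c)^{R-1}+\mu$ with
$\lambda,c,\mu\in\F_q$. Since $P$ is a permutation, $\gcd(r,m)=1$. Moreover,
\[
h(z)=h(a)+\mu(z+a)^R+\lambda(z+a)\big(1+c(z+a)\big)^{R-1}.
\]
Thus we may take $H=L_1L_2^{R-1}$ with independent linear forms $L_1,L_2$ over
$\F_q$. After scaling $t$, we have $L_2=t+\bar t$ and
$L_1=\alpha t+\bar\alpha\bar t$. Then $A_i^R=\alpha+\bar\alpha\neq0$ for all $i$.
A further scaling by an element of $\F_q^*$ makes every $A_i$ equal to one.
\end{IEEEproof}

\begin{note}
\label{no:Gl}
Some bound on $r$ is necessary. For $r=2k\geq4$ and $m=2r+1$, Glynn's
o-monomial $z^{2^{3k+1}+2^{2k+1}}$ \cite{Gl83} gives
$H=x^{R-2^k-1}y^{2^k+1}$. Here $\partial_x\partial_yH$ is not a power of a linear
form, whereas it is one for the Leander-Kholosha function.
\end{note}

\section{Binomials without the Quadratic Term}
\label{sec:without}

In this section, $f$ is a Niho bent function whose polynomial $G$ has one or
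two pairs of opposite exponents and no constant term. We derive a
contradiction. Note that $\rho$ is even.

Let $[\chi]$ be the part of a Laurent polynomial $\chi$ with exponents in
$(-\rho,\rho)$, and define
\[
T\chi=[G\chi^2],\qquad T_\pm\chi=[y^{\pm\rho}\chi^2].
\]
A discarded term cannot return to $(-\rho,\rho)$ at a later step. Hence a word
of length $i$ in these three operators sends $\chi$ to
$[y^{\rho\delta}G^b\chi^{2^i}]$. The binary digits of $b$, read from the top,
mark the steps $T$, and $\delta\in\Delta_i(b)$. Let $\cF_i$ be the set of images
of $1$ under words of length $i$. Theorem~\ref{th:form} says that
\begin{equation}
\label{eq:sq}
\text{no element of $\cF_v$ has an odd exponent.}
\end{equation}
An exponent $x$ of $\chi$ with $0<|x|<\rho$ gives the exponent
$2x-\rho\operatorname{sgn}x$ of $T_+\chi$ or of $T_-\chi$.

We may \emph{rescale} $G(y)$ to $cG(\zeta y)$, with $c$ and $\zeta$ nonzero in
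the algebraic closure. This does not change the exponents of any power of $G$.

\subsection{Two Lemmas}

\begin{lemma}
\label{le:odd}
Suppose that all the exponents of $G$ are odd and that $T^w1=0$. Then $G$ has
four exponents $\pm j,\pm J$ with $0<j<J$ and, after rescaling,
\begin{equation}
\label{eq:prod}
G=(y^M+y^{-M})(y^L+y^{-L}),\qquad J=M+L,\quad j=M-L,\quad M=2^\ell D,
\end{equation}
where $\ell\geq1$ and $L$ is odd and divisible by $D$. Moreover,
$w\geq\ell+1$ and $\rho<2^wj+J$.
\end{lemma}

\begin{IEEEproof}
Let the subscripts $+$ and $-$ denote the parts with positive and negative
exponents. The polynomial $\Gamma=G^{2^w-1}$ has no exponent in $[-\rho,\rho]$,
so $G\Gamma_+=G_+^{2^w}$. Thus every nonzero root of $G$ is a root of $G_+$ and
of $G_-$. In particular, $G_+$ has two terms. The least exponent of $\Gamma_+$ is
$2^wj+J$, which therefore exceeds $\rho$.

Rescale so that $1$ is a root. Then $G=(1+y^{J-j})(ay^j+a'y^{-J})$, and each
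root of the second factor is a root of the first. Rescaling by such a root, we
may take $a=a'=1$. This is the product in (\ref{eq:prod}), and the odd part $D$
of $M$ divides $L$. Since $L<M$ and $M+L$ is odd, $M$ is even and $L$ is odd.
Comparing the multiplicities of the root $1$ in $G$ and $G_+^{2^w}$ gives
$2^{\ell+1}+2\leq2^{w+1}$.
\end{IEEEproof}

By (\ref{eq:sq}), Lemma~\ref{le:odd} applies with $w=v$ when all the exponents
are odd. Two cases remain. Either $G$ has exponents $\pm j,\pm2h$ with $j$ odd
and $j,h>0$, or $G$ is as in (\ref{eq:prod}). In the second case we consider only
polynomials $\chi$ whose exponents all have the same parity. The three
operators preserve this property.

Let $\iota$ be a positive odd exponent of $G$. Call $\chi=[\chi]$
\emph{$\iota$-central} if it has an exponent $x$ with $|x|<(\rho+\iota)/2$.

\begin{lemma}
\label{le:cen}
If $\chi$ is $\iota$-central, then so is one of $T\chi$, $T_+\chi$, $T_-\chi$.
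\end{lemma}

\begin{IEEEproof}
Put $z=(\rho-\iota)/4$, which is not an integer. If $\chi$ has an exponent with
$z<|x|<\rho-z$, use $T_+$ or $T_-$. Otherwise, let $x_1$ be its largest exponent
in $(-z,z)$. Then $|2x_1+\iota|<(\rho+\iota)/2$. The corresponding term of
$G\chi^2$ can cancel only if $2x_1+\iota=2x+i$, where $x$ is an exponent of
$\chi$ and $i\neq\iota$ is an odd exponent of $G$. If $i<\iota$, then
$x_1<x<\rho-z$, which is impossible. If $i>\iota$, then $G$ is as in
(\ref{eq:prod}) and $x=x_1-L$ has the wrong parity.
\end{IEEEproof}

\subsection{Exponents of Different Parity}

\begin{proposition}
\label{pr:mixed}
The exponents of $G$ cannot be $\pm j,\pm2h$ with $j$ odd and $j,h>0$.
\end{proposition}

\begin{IEEEproof}
Rescale so that $G=y^j+y^{-j}+E^2$ with $E=\alpha y^h+\alpha'y^{-h}$. Put
$z=(\rho-j)/4$ and $Z=(\rho+j)/4$. By Lemma~\ref{le:cen}, some
$\chi\in\cF_{v-2}$ is $j$-central.

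By (\ref{eq:sq}), the odd part $[y^{\pm2\rho}\chi^4(y^j+y^{-j})]$ of
$T(T_\pm\chi)$ is zero. No terms cancel in this product, since
$j\not\equiv-j\pmod4$. Hence $\chi$ has no exponent with $z<|x|<\rho-z$.

Next, the terms of $G^3$ with exponents congruent to $\mp j$ modulo $4$ add up
to $y^{\mp j}(y^{\pm j}+1+E)^4$. Write $\chi_x$ for the coefficient of $y^x$.
Applying (\ref{eq:sq}) to $T^2\chi$ gives
\begin{equation}
\label{eq:rec}
\chi_{x\mp j}+\chi_x+\alpha\chi_{x-h}+\alpha'\chi_{x+h}=0
\qquad\text{for }-z<\pm x<Z .
\end{equation}
All the indices here have absolute value below $\rho-z$, so we may delete the
terms of $\chi$ outside $(-z,z)$. The remaining set $\Sigma$ of exponents is
nonempty.

Adding the two equations gives $\chi_{x-j}=\chi_{x+j}$ for $|x|<z$. Take a class
modulo $j$ that meets $\Sigma$, and let $\xi_1<\dots<\xi_p$ be its members in
$(-z,z)$. Then $p$ is odd, the coefficients at $\xi_1,\xi_3,\dots,\xi_p$ are
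equal, and those at $\xi_2,\xi_4,\dots$ are zero. In particular, no two elements
of $\Sigma$ differ by $j$. The numbers of members of two classes differ by at
most one, so $p$ is the same for all classes meeting $\Sigma$. Thus
\[
\chi=\varphi\cdot\big(1+y^{2j}+\dots+y^{(p-1)j}\big),
\]
where $\varphi\neq0$ has its exponents in $(-z,-z+j)$.

\emph{Case $p\geq3$.} Fix a class as above. If $\xi_{p-1}+h>z$, then
(\ref{eq:rec}) at $\xi_{p-1}$ and $\xi_p$ puts both $\xi_{p-1}-h$ and $\xi_p-h$ in
$\Sigma$, which is impossible. So $\xi_{p-1}+h<z$, and likewise $\xi_2-h>-z$. The
$2j$-periodic sequence generated by $\varphi$ agrees with $(\chi_x)$ on
$(-z-j,z+j)$. It therefore satisfies (\ref{eq:rec}) for $\xi_1\leq x\leq\xi_3$,
which covers a full period. This means that
\[
(y^j+1)^2\ \text{ divides }\ \varphi\cdot(y^j+1+E).
\]
A common root of $y^j+1$ and $E$ is a simple root of the former and a double
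root of the latter. So it is a simple root of their sum. Hence $y^j+1$ divides
$\varphi$, although the exponents of $\varphi$ differ by less than $j$. This is a
contradiction.

\emph{Case $p=1$.} Now $\chi_x=\alpha\chi_{x-h}+\alpha'\chi_{x+h}$ for $|x|<z$.
Take a class modulo $h$ that meets $\Sigma$ and has $p'$ members in $(-z,z)$. By
the recurrence, its first and last members are in $\Sigma$. Also $C_{p'}=0$,
where the tridiagonal determinants $C_i$ satisfy $C_0=C_1=1$ and
$C_i=C_{i-1}+\alpha\alpha'C_{i-2}$. Two consecutive $C_i$ cannot vanish, so $p'$
is the same for all these classes. Since $C_3=1$, we have $p'\neq1,3$.

Put $x_0=\min\Sigma$, $x_1=\max\Sigma$ and $\omega=x_1-x_0$. Then
$(p'-1)h\leq\omega<2z$, $x_0+h\in\Sigma$ and $x_0+j>z$. By (\ref{eq:rec}),
\begin{equation}
\label{eq:edge}
(\Sigma+j)\cap(z,Z)=(\Sigma+h)\cap(z,Z).
\end{equation}
Since $x_0+j\notin\Sigma$, this forces $x_0+h+j>Z$. Symmetrically,
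$x_1-h-j<-Z$. Hence $2h+j>2z+\omega>2(p'-1)h$. If $j=p'h$, then $p'$ would be
odd and less than $4$. So $j\neq p'h$.

The least elements above $z$ of $\Sigma+j$ and $\Sigma+h$ are $x_0+j$ and
$x_0+p'h$. They differ, so both exceed $Z$ by (\ref{eq:edge}). Together with the
symmetric statement, this gives
\[
2p'h>2Z+\omega\qquad\text{and}\qquad2j>2Z+\omega .
\]
Since $p'h\leq2\omega$, the first inequality gives $3\omega>2Z$. Since
$j=2Z-2z<2Z-\omega$, the second gives $3\omega<2Z$, a contradiction.
\end{IEEEproof}

\subsection{Odd Exponents}

Now let $G$ be as in (\ref{eq:prod}). Write $\|x\|$ for the distance from $x$
to $\rho\mathbb Z$.

\begin{lemma}
\label{le:word}
Let $\iota\in\{j,J\}$, and let $\chi=[\chi]$ have an exponent $x$ with
$\|x\|>(\rho-\iota)/2^{\ell+1}$. Then some word of length $\ell+1$, with first
step $T_\pm$ and last step $T$, sends $\chi$ to a nonzero polynomial. If
$\iota=j$, this polynomial can be taken to have an exponent congruent to $1$
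modulo $4$.
\end{lemma}

\begin{IEEEproof}
The exponent $x'=2x-\rho\operatorname{sgn}x$ satisfies $\rho-|x'|=2\|x\|$. So
either $|x'|<(\rho+\iota)/2$ or $\|x'\|=2\|x\|<(\rho-\iota)/2$. Thus we reach an
$\iota$-central polynomial after at least one and at most $\ell$ steps $T_\pm$.
By Lemma~\ref{le:cen}, we can continue to an $\iota$-central
\[
\psi=[y^{\rho\delta}G^b\chi^{2^\ell}],\qquad b<2^{\ell-1}.
\]
The exponents of $(y^M+y^{-M})^b\chi^{2^\ell}$ are all congruent modulo
$2^{\ell+1}$. Those of $(y^L+y^{-L})^b$ differ by numbers $Li$ with $|i|<2^\ell$.
So no two exponents of $\psi$ differ by $M$. The exponents of $\psi^2$ are
congruent modulo $4$, and distinct exponents of $G$ that are congruent modulo
$4$ differ by $2M$. Hence no terms cancel in $G\psi^2$.

By symmetry, let $\psi$ have an exponent $\xi$ with $0\leq\xi<(\rho+\iota)/2$.
Then $2\xi-J$ is an exponent of $T\psi$. If $\iota=j$, so is $2\xi-j$, and these
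two odd numbers differ modulo $4$.
\end{IEEEproof}

\begin{lemma}
\label{le:small}
Either $v=\ell+1$ or $2^{v-1}J<\rho$.
\end{lemma}

\begin{IEEEproof}
Suppose $v>\ell+1$, and put $z_i=(\rho-J)/2^i$. Call $w\geq1$ \emph{null} if
$T\psi=0$ for all $\psi\in\cF_{w-1}$. By (\ref{eq:sq}), $v$ is null. By
Lemmas~\ref{le:odd} and~\ref{le:word}, a null $w$ satisfies $w\geq\ell+1$ and
\begin{equation}
\label{eq:null}
\|x\|<z_{\ell+1}\quad\text{for all exponents $x$ occurring in $\cF_{w-\ell-1}$.}
\end{equation}

First assume $\rho-J\leq M$. Then $z=z_{\ell+1}$ satisfies $z\leq D/2$ and
$\|j\|,\|J\|\geq2z$. Let $w$ be the least null integer above $\ell+1$, and let
$\chi\in\cF_{w-\ell-2}$. Applying (\ref{eq:null}) to $T_\pm\chi$ shows that
$\|2x\|<z$ for all exponents $x$ of $\chi$. So every exponent $x'$ of $G\chi^2$ has
$\|x'\|>z$, and $T\chi=0$ by (\ref{eq:null}). Thus $w-\ell-1$ is null, and
$w-\ell-2=\ell$ by minimality.

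Now take $\chi=[G^{2^\ell-1}]$. The numbers $Mi+Li'$, with $i,i'$ odd and
$|i|,|i'|<2^\ell$, are distinct. So $j$ and $J$ are exponents of $\chi$. It
follows that $2j$ and $2J$ both lie within $z\leq D/2$ of $\rho$. This is
impossible, since they differ by $4L$.

Therefore $\rho-J>M$. We prove by induction on $i$, for $\ell+1\leq i\leq v-1$,
that all exponents occurring in $\cF_{v-i}$ satisfy $\|x\|<z_i$. The first case
is (\ref{eq:null}). The last case, applied to $G\in\cF_1$, gives $J<z_{v-1}$, as
required.

Assume the claim for some $i\leq v-2$ and let $\chi\in\cF_{v-i-1}$. By
considering $T_\pm\chi$, each exponent of $\chi$ is within $z_{i+1}$ of $0$,
$\pm\rho/2$ or $\pm\rho$. By symmetry, it suffices to exclude $\rho/2$. Suppose
that $x_0$ is the least exponent near $\rho/2$. The exponents of $T_-\chi$ below
$2x_0-\rho$ are below $-\rho+z_i$, and $T$ annihilates these terms. Delete them
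and call the result $\chi'$. Then $[G^{2^i-1}\chi'^{\,2^i}]=0$, because $v$ is
null. Before truncation, the least exponent of this product is
$2^i(2x_0-\rho)-(2^i-1)J$. It is less than $\rho$, so it must be at most $-\rho$.
Hence
\[
z_i<2x_0-J\leq\rho-(\rho+J)/2^i<\rho-z_i .
\]
By the induction hypothesis, $2x_0-J$ is not an exponent of $T\chi$. This term
must therefore cancel, so $x_0-M$ is an exponent of $\chi$. But
$(\rho-J)(1-2^{-\ell})>M-D\geq j$, which gives
\[
2(x_0-M)>\rho-J-j-z_i>z_i .
\]
So $x_0-M$ is also near $\rho/2$, contrary to the choice of $x_0$.
\end{IEEEproof}

\begin{proposition}
\label{pr:odd}
The polynomial $G$ cannot have the form (\ref{eq:prod}).
\end{proposition}

\begin{IEEEproof}
Put $\mu=2^{v-\ell-1}$ and
\[
\chi=T_-^{\,v-\ell-1}[y^\rho G]=y^{\rho-\mu j}+y^{\rho-\mu J}.
\]
We check that Lemma~\ref{le:word} applies to $\chi$ with $\iota=j$. By
Lemma~\ref{le:odd}, $\rho<2^vj+J<2^vJ+j$, so $\mu J>(\rho-j)/2^{\ell+1}$. If
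$v>\ell+1$, then $\|\mu J\|=\mu J$ by Lemma~\ref{le:small}, and this suffices. If
$v=\ell+1$ and $\|j\|$ is not large enough, then $(2^v+1)j<\rho$. Since
$J+j=2^vD\leq2^vj$, we then get $\rho-J>2\rho/(2^v+1)>\rho/2^v$. So $\|J\|$ is
large enough.

As $T_+\chi=0$, we obtain a word of length $v$, with first step $T_-$ and last
step $T$, that sends $y^\rho G$ to a polynomial with an exponent
$x\equiv1\pmod4$. This polynomial is $[\Phi]$, where
\[
\Phi=y^{q+\rho\delta}G^{2^v+b},\qquad b\text{ odd},\quad\delta\in\Delta_v(b),
\quad b+|\delta+2^{v-1}|\leq2^{v-1}-1 .
\]
The exponents of $\Phi$ are odd and lie in $(-q+\rho,2q-\rho)$. So $x$ is the
only one in its class modulo $N$. Undo the rescaling and put $y=u^{2^v}$. Then
$u^{2^v(x+1)+\delta}$ has a nonzero coefficient in $g^{2^v+b}$. Since
$\rho>J\geq3$, we have $v+1<m$ and $|x+1|\leq\rho-2$. This contradicts
Lemma~\ref{le:AH} with $w=v+1$.
\end{IEEEproof}

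\section{Binomials with the Quadratic Term}
\label{sec:with}

Let (\ref{eq:bin}) be bent, with $a_0a_1\neq0$ and $s\not\equiv0,1,1/2\pmod N$.
After scaling $t$ by an element of $\F_q^*$, we have
\[
g(u)=Q(\alpha u^k),\qquad Q(Y)=Y+c+Y^{-1},\qquad c^2=a_0/a_1^{q+1}.
\]
Here $\alpha\in S$, and $k\equiv\pm(1-2s)\pmod N$ is even with $0<k<q$. By
Theorem~\ref{th:form}, $v=\nu(k)\geq2$.

Write $c=\beta+\beta^{-1}$, and let $o\geq3$ be the order of $\beta$, which is
odd. Expanding $Q^{2^l}/Q$ in powers of $Y^{-1}$ shows that $Y^i$ has coefficient
$(\beta^{2^l-i}+\beta^{i-2^l})/c$ in $Q^{2^l-1}$ for $0\leq i<2^l$. So, in this
range,
\begin{equation}
\label{eq:occ}
\pm i\text{ are exponents of }Q^{2^l-1}\iff i\not\equiv2^l\pmod o .
\end{equation}

Put $\theta=k/N$, and let $N'$ be its denominator in lowest terms. Let $e(i)$ be
the even integer nearest to $i\theta$, and put $x(i)=ik-e(i)N$. Since $i\theta$ is
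never an odd integer, $e(i)$ is well defined and $|x(i)|\leq q$.

Call $(b,i)$ a \emph{test} if $b$ has $w<m$ binary digits, $i$ is an exponent of
$Q^b$, and
\[
x(i)\equiv2^w+\delta\pmod{2^{w+1}}\quad\text{for some }\delta\in\Delta_w(b).
\]
By Lemma~\ref{le:AH}, every test has a \emph{partner}, that is, an exponent
$i'\neq i$ of $Q^b$ with $i'\equiv i\pmod{N'}$. For a partner, $x(i')=x(i)$ and
$(i-i')\theta$ is a multiple of $2^v$. We exclude parameters by exhibiting tests
with no partner.

\subsection{The Coefficients and the Case $v>2$}

\begin{proposition}
\label{pr:c}
We have $c=1$ and $\theta>1/3$. If $v>2$, then $m$ is odd and $k=q/2$.
\end{proposition}

\begin{IEEEproof}
Let $b$ have $v$ digits, and let $i$ be odd with $e(i)\in\Delta_v(b)$. Then $i$ is
not an exponent of $Q^b$. Otherwise $(b,i)$ would be a test, and a partner would
satisfy $|i-i'|\theta<|e(i)|+1+b\leq2^v$.

Taking $b=2^v-1$ and $i=1$ gives $2^v\equiv1\pmod o$. Then $3$ is an exponent of
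$Q^{2^v-1}$, so $e(3)=2$ and $\theta>1/3$. If $v>2$, take $b=2^v-3$ and $i=3$.
Since $Q^b=Q\cdot(Q^{2^{v-2}-1})^4$, we get $2^{v-2}\equiv1\pmod o$. In every case
$o=3$, $c=1$ and $v$ is even.

Let $v\geq4$. For odd $l$ with $3\leq l<v$, take $b=2^v-2^l+1$. By
(\ref{eq:occ}), $2^l\pm1$ are exponents of $Q^b$. The set $\Delta_v(b)$ consists
of all $\delta\equiv2\pmod4$ with $|\delta|<2^l$. So $4$ divides both
$e(2^l\pm1)$, and $2^l\theta$ is within $1-\theta$ of a multiple of $4$. Put
$\eta=\theta-1/2$. The case $l=3$ gives $|8\eta|<1-\theta$, so $3/7<\theta<5/9$.
As $4(1-\theta)<4-(1-\theta)$, induction on $l$ gives
$|2^{v-1}\eta|<1-\theta$.

Suppose that $v<m-1$. Choose $\epsilon=\pm1$ with
$\epsilon k\equiv-2^v\pmod{2^{v+2}}$, and put $i=2^v+\epsilon$. Then
\[
e(i)\in\{2^{v-1},\,2^{v-1}\pm2\},\qquad
x(i)\equiv2^{v+1}+\big(2^v-e(i)\big)\pmod{2^{v+2}}.
\]
Thus $(b,i)$ is a test, where $b=2^v+2^{v-1}-1$ if $e(i)=2^{v-1}$, and $b=2^v+1$
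otherwise. A partner has $-2^v<(i-i')\theta<2^{v+1}$, so $i-i'=N'=2^v/\theta$.
Write $N'=2^{v+1}+\sigma$. Then $\sigma=-2^{v+1}\eta/\theta$ has absolute value
below $16/3$, and $kN'=2^vN$ gives $\sigma\equiv-\epsilon\pmod4$.

Hence $i'=-2^v+\epsilon-\sigma\equiv2\pmod4$, which is not an exponent of
$Q^{2^v+1}$. So $e(i)=2^{v-1}$, that is, $\theta|\epsilon-\sigma/2|<1$. This
excludes $\sigma=-5\epsilon$ and leaves $i'=-2^v\pm2$. But $\pm2$ are not
exponents of $Q^{2^{v-1}-1}$, by (\ref{eq:occ}). So there is no partner.
Therefore $v=m-1$ and $k=q/2$.
\end{IEEEproof}

\subsection{The Case $v=2$}

Now let $v=2$. If $m\leq4$, then $\theta>1/3$ forces $k=q-4$. So assume $m\geq5$.

\begin{lemma}
\label{le:split}
Either $k\equiv12\pmod{32}$ and $3/5<\theta<5/7$, or $k\equiv28\pmod{32}$ and
$\theta>7/9$.
\end{lemma}

\begin{IEEEproof}
The positive exponents of $Q^5$ are $1,3,4,5$, and they give a test when
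$x(i)\equiv\pm6\pmod{16}$. Those of $Q^9$ are $1,7,8,9$, and they give a test when
$x(i)\equiv\pm10,\pm14\pmod{32}$. For $\theta>1/3$, the possible residues of
$x(i)$ at these four exponents are as follows.
\[
\begin{array}{c|l|cccc}
b&\text{assumption}&\multicolumn{4}{c}{\text{residues}}\\ \hline
5&k\equiv4\ (16)&4&\mathbf{10}&-2,-4&2,0\\
5&k\equiv12\ (16),\ \theta<3/5&12&2&-2&\mathbf{10}\\
9&k\equiv12\ (32),\ \theta>5/7&12&\mathbf{14}&-6,-8&6,4\\
9&k\equiv28\ (32),\ 3/5<\theta<7/9&-4&0,-2&-4,-6&\mathbf{-10}
\end{array}
\]
Since $x(-i)=-x(i)$, the bold entry in each row is a test with no partner.
\end{IEEEproof}

\begin{proposition}
\label{pr:Ad}
In the first case of Lemma~\ref{le:split}, $3k=2N+2$ and $m$ is even.
\end{proposition}

\begin{IEEEproof}
Put $\eta=2-3\theta$, so $|\eta|<1/5$. Write $x(3)=3k-2N=2+\varepsilon$. Then $32$
divides $\varepsilon$, and $x(9)=6+3\varepsilon$. Suppose that $\varepsilon\neq0$,
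and put $h=\nu(\varepsilon)$, so $5\leq h<m$. By (\ref{eq:occ}), we have the test
$(b,i)=(2^h-3,3)$ if $h$ is odd, and $(b,i)=(2^h-7,9)$ if $h$ is even. Let $i'$
be a partner. Then $N'\leq|i-i'|\leq b+i\leq2^h+2$.

Since $4$ divides $N'\theta$, the number $\kappa=N'\eta/2$ is an odd integer.
Also $\kappa\equiv N'\pmod3$ and $|\kappa|<N'/10$. From
$N'(2+\varepsilon)=-2\kappa N$ we get $N'+\kappa\equiv2^{h-1}\pmod{2^h}$. The
bounds on $N'$ and $\kappa$ now give
\[
N'+\kappa=2^{h-1},\qquad N'\equiv\kappa\equiv2^h\pmod3,\qquad3N'>2^h+2 .
\]
By (\ref{eq:occ}), no even exponent of $Q^b$ has absolute value congruent to $2^h$
modulo $3$. This excludes $i'=i\pm N'$. Hence $2N'\leq b+i$, and so
$\kappa\geq-1$. If $\kappa=-1$, then $h$ is odd and $2N'>2^h=b+i$. If $\kappa=1$,
then $N'=2^{h-1}-1$, which divides no number $2^m+1$. Therefore $\kappa\geq5$ and
$\eta\geq10/N'$.

Let $l$ be the least positive even integer with $(2^l+1)\eta>1$, and now put
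$i=2^l+1$. Then $l\geq4$ and $1<i\eta<4$. So $e(i)=(2i-4)/3$ and
$i<2N'/5<2^h/5$. In particular, $l+2\leq h$ and
\[
3x(i)=i(2+\varepsilon)+4N\equiv2^{l+1}+6\pmod{2^{l+2}}.
\]
Thus $x(i)\equiv2^{l+1}+2\pmod{2^{l+2}}$, and $(i,i)$ is a test. It has no partner,
since $2i<N'$. Hence $\varepsilon=0$. Then $3$ divides $q+2$, so $m$ is even.
\end{IEEEproof}

\begin{proposition}
\label{pr:Su}
In the second case of Lemma~\ref{le:split}, $k=q-4$.
\end{proposition}

\begin{IEEEproof}
Put $K=N-k$ and $\tau=K/N<2/9$. Since $g=Q(\bar\alpha u^K)$, we may define tests
using $x(i)=iK-e(i)N$, where $e(i)$ is now the integer of the same parity as $i$
nearest to $i\tau$. Suppose that $K\neq5$, and put $h=\nu(K-5)$, so
$5\leq h\leq m-3$. If $N'$ divides $\lambda$, then $\lambda\tau$ is an integer, and
$\lambda K=\lambda\tau N$ gives
\begin{equation}
\label{eq:lam}
\lambda(5-\tau)\equiv2^h\lambda\pmod{2^{h+1}}.
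\end{equation}

First let $(2^{h-1}-1)\tau>4$. Take the least $l$ with $(2^l+1)\tau>2$, and put
$i=2^l+1$. Then $4\leq l\leq h-2$, $e(i)=3$ and $x(i)\equiv2^l+2\pmod{2^{l+2}}$.
So $(i,i)$ is a test. For a partner, $\lambda=i-i'=2^li_1+i_0$ with
$i_0,i_1\in\{0,1,2\}$. Then
\[
\lambda(5-\tau)-2^{l+2}i_1=2^li_1(1-\tau)+i_0(5-\tau)
\]
lies strictly between $0$ and $2^{l+2}$, contrary to (\ref{eq:lam}).

Now let $(2^{h-1}-1)\tau<4$; equality is impossible, as $K$ is odd. Put $l=h-1$
and $i=2^l-1$. Then $e(i)\in\{1,3\}$ and
\[
x(i)\equiv2^{l+1}+\big(2^l-5-e(i)\big)\pmod{2^{l+2}}.
\]
The exponents of $Q^7$ are $0,\pm1,\pm3,\pm4,\pm6,\pm7$. So $(b,i)$ is a test, with
$b=2^l+1$ if $e(i)=1$, and $b=2^l+7$ if $e(i)=3$. For a partner,
$\lambda=i-i'=2^li_1+i_0$ with $i_1\in\{0,1,2\}$, $-8\leq i_0\leq6$ and $i_0\neq1$.

If $l\geq6$, then $-2<\lambda\tau<9$, and $2^l$ divides $5i_0-\lambda\tau$ by
(\ref{eq:lam}). So $5i_0=\lambda\tau\neq0$, which forces the excluded value
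$i_0=1$.

If $l\in\{4,5\}$, then $N'$ is odd, $N'\leq2^{l+1}+6$, and $N'(5-\tau)$ is an odd
multiple of $2^{l+1}$. For $l=4$, where $\tau<2/9$, the only solution is
$\tau=5/33$, giving $i'=-18$. For $l=5$, where $\tau<4/31$, the only solution is
$\tau=1/13$, giving $i'\in\{18,5,-8,-21,-34\}$. None of these is an exponent of the
corresponding $Q^b$. Hence $K=5$.
\end{IEEEproof}

\subsection{The Classification}

\begin{theorem}
\label{th:bin}
Let $m\geq3$, let $s_1,s_2$ be any integers, and let
$\alpha_1,\alpha_2\in\F_{q^2}$. The function
\[
f(t)=\Tr_n\big(\alpha_1t^{(q-1)s_1+1}+\alpha_2t^{(q-1)s_2+1}\big)
\]
is bent if and only if, up to a linear term, it equals (\ref{eq:bin}) with
$a_0\in\F_q^*$ and one of the following holds:
\begin{enumerate}
\item $a_1=0$;
\item $a_1^{q+1}=a_0$ and $s=3$;
\item $a_1^{q+1}=a_0$, $m$ is odd and $s=1/4$;
\item $a_1^{q+1}=a_0$, $m$ is even and $s=1/6$.
\end{enumerate}
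In particular, if $f$ is bent, then $s_1$ or $s_2$ equals $1/2$ modulo $q+1$, as
conjectured in \cite{Do}.
\end{theorem}

\begin{IEEEproof}
The listed functions are bent by Subsection~\ref{ssec:known}. Conversely, let
$f$ be bent. By Lemma~\ref{le:odd} and Propositions~\ref{pr:mixed}
and~\ref{pr:odd}, $g_0\neq0$. If $g$ is constant, we are in the first case.
Otherwise, Proposition~\ref{pr:c} gives $a_1^{q+1}=a_0$. By
Propositions~\ref{pr:c}--\ref{pr:Su}, $k$ is congruent modulo $N$ to $-5$, or to
$-1/2$ with $m$ odd, or to $2/3$ with $m$ even. Conjugating the second term of
(\ref{eq:bin}) changes the sign of $1-2s$ and leaves $f$ unchanged. So we may take
$s=3$, $1/4$ or $1/6$, respectively.
\end{IEEEproof}

\section{Conclusions}

We have determined which coefficients make (\ref{eq:LK}) bent in two
situations: when at most two of them are nonzero, and when $m\geq4r$. The first
classification holds for all $m\geq3$, with no assumption on the exponents or
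the coefficients. We do not know whether the bound in the second is optimal.
By Note~\ref{no:Gl}, it cannot be lowered to $m\geq2r+1$, and the range
$2r+2\leq m<4r$ remains open in general.

\end{document}
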